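\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\title[Masser's Bound with a Specified Torsion Subgroup]{Masser's Bound for Elliptic Curves with a Specified Torsion Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11G05, 11D75, 11J25}

\begin{abstract}
Let $N_E$ be the conductor of an elliptic curve $E/\Q$, and let $H_E=\max\{|c_4^3|,c_6^2\}$ for a global minimal model. Barrios showed that each of Mazur's fifteen groups $T$ is the torsion subgroup of infinitely many good curves, that is, curves with $H_E>N_E^6$. We strengthen the inequality to $H_E>N_E^6\exp(c\sqrt{\log N_E}/\log\log N_E)$ with an explicit $c>0$, and we bound the number of such curves from below. For twelve of the groups, $H_E$ can be replaced by the minimal discriminant. For all fifteen, the minimal discriminant can exceed $N_E^6$ by any power of $\log N_E$. We also show that over any number field, every torsion subgroup that occurs infinitely often occurs for infinitely many good curves.
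\end{abstract}
\maketitle

\section{Introduction}

An \emph{$ABC$ triple} $(a,b,c)$ consists of coprime integers with $a+b=c$. It is \emph{good} if $\max\{|a|,|b|,|c|\}$ exceeds $\rad(abc)$. Put
\[
\LL(X)=\frac{\sqrt{\log X}}{\log\log X}.
\]
Stewart and Tijdeman \cite{ST} proved that for each $\kappa<4$, infinitely many positive triples satisfy $c>\rad(abc)\exp(\kappa\LL(c))$. The constant was raised to $6.068$ by van Frankenhuysen \cite{vF} and to $6.563$ by Bright \cite{Br}.

For an elliptic curve $E/\Q$, let $N_E$ be the conductor, let $\Delta_E$ be the absolute value of the minimal discriminant, and let $H_E=\max\{|c_4^3|,c_6^2\}$ for a global minimal model. Then $\Delta_E<H_E$, and $E$ is \emph{good} if $H_E>N_E^6$. Szpiro's conjecture predicts $\Delta_E\ll N_E^{6+\epsilon}$, and the same bound for $H_E$ is equivalent to the $ABC$ conjecture \cite{Oe}. Masser \cite{Ma} found, for each $c<24$, infinitely many semistable curves with full $2$-torsion and $\Delta_E>N_E^6\exp(c\LL(N_E))$. Bennett and Yazdani \cite{BY} gave another proof that the exponent $6$ is sharp, using twists of $X(6)$. Barrios constructed infinitely many good curves with a given torsion subgroup, first for the noncyclic groups \cite{Ba1} and then for all fifteen groups in Mazur's list \cite{Ba2}. His theorem gives no rate of growth for $H_E/N_E^6$ and makes no assertion about $\Delta_E$. We prove a bound of Masser's strength for every group, together with a count.

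Write $C_n$ for the cyclic group of order $n$, and set $c_T=24\sqrt{e/k_T}$, where $k_T$ is as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ccc}\hline
T&k_T&c_T\approx\\\hline
C_2,\ C_4,\ C_2\times C_2&1&39.57\\
C_6,\ C_2\times C_4&2&27.98\\
C_1,\ C_3,\ C_5,\ C_7,\ C_8,\ C_2\times C_6&4&19.78\\
C_9,\ C_{10}&6&16.15\\
C_{12},\ C_2\times C_8&8&13.99\\\hline
\end{array}
\]

\begin{mainthm}\label{A}
Let $T$ be one of these fifteen groups and let $0\le c<c_T$. As $X\to\infty$, there are at least
\[
\exp\Big(\Big(\frac{c_T-c}{6}-o(1)\Big)\LL(X)\Big)
\]
elliptic curves $E/\Q$, with distinct $j$-invariants, such that
\[
E(\Q)_{\tors}\cong T,\qquad N_E\le X,\qquad H_E>N_E^6\exp(c\LL(X)).
\]
In particular, infinitely many curves with torsion subgroup $T$ satisfy $H_E>N_E^6\exp(c\LL(N_E))$. If $T\ne C_7,C_9,C_2\times C_8$, then both statements hold with $\Delta_E$ in place of $H_E$.
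\end{mainthm}

For the discriminant in the three excluded cases we obtain less. The result still shows that no torsion subgroup admits a bound $\Delta_E\ll N_E^6(\log N_E)^A$.

\begin{mainthm}\label{B}
There is a constant $c>0$ such that, for each of the fifteen groups $T$, infinitely many elliptic curves $E/\Q$ with $E(\Q)_{\tors}\cong T$ satisfy
\[
\Delta_E>N_E^6\exp\Big(c\,\frac{(\log\log N_E)^2}{\log\log\log N_E}\Big).
\]
\end{mainthm}

The definitions extend to number fields by taking norms (see Section \ref{sec:prelim}). There we show that the obvious necessary condition on $T$ is sufficient.

\begin{mainthm}\label{C}
Let $K$ be a number field of degree $d$ and let $T$ be a finite abelian group. Suppose that the elliptic curves $E/K$ with $T\hookrightarrow E(K)$ have infinitely many $j$-invariants. Then there are infinitely many good elliptic curves $E/K$, with distinct $j$-invariants, such that $E(K)_{\tors}\cong T$ and $H_E\gg N_E^6(\log N_E)^{3d}$.
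\end{mainthm}

Theorem \ref{A} is the case $K=\Q$ of Theorem \ref{genus0}, which holds over every number field. We do not expect its order of growth to be optimal. The conjecture of Robert, Stewart, and Tenenbaum \cite{RST} suggests $\sqrt{\log X/\log\log X}$ in place of $\LL(X)$, and to our knowledge this is open even for $ABC$ triples.

In Section \ref{sec:models} we attach a family of curves to each $T$ and convert $ABC$ triples into fibers of the family. The conversion is the familiar use of a Belyi map, as in Elkies \cite{El}. Roulleau \cite{Ro} recently transferred Bright's bound to a special family of triples in the same way.

Two difficulties remain. First, the families for $C_1$, $C_3$, and $C_5$ have only two rational cusps, so we work with elements of norm one in a quadratic field. Second, the torsion subgroup is larger than $T$ on a thin set of parameters. In \cite{Ba2} this is avoided by using special families of larger degree. The pigeonhole principle only produces parameters close to a cusp, so we cannot avoid the thin set by prescribing congruences. Instead, in Section \ref{sec:abc} we prove a Hilbert irreducibility theorem for triples of Stewart--Tijdeman quality (Theorem \ref{triples}). Theorems \ref{A} and \ref{C} are deduced in Section \ref{sec:many}, and Theorem \ref{B} is proved in Section \ref{sec:three}.

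\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is a number field of degree $d$. Implied constants may depend on $K$ and on the family or thin set under discussion. For $E/K$, let $N_E$ and $\Delta_E$ be the absolute norms of the conductor and of the minimal discriminant ideal, and put
\[
H_E=\Delta_E\prod_{\sigma:K\to\mathbb C}\max\{|\sigma j_E|,|\sigma j_E-1728|\}.
\]
This agrees with the earlier definition when $K=\Q$. We again call $E$ \emph{good} if $H_E>N_E^6$.

For $\alpha\in K$, the absolute logarithmic height is $h(\alpha)=h_0(\alpha)+h_\infty(\alpha)$, where
\[
h_0(\alpha)=\frac1d\sum_{v_\p(\alpha)<0}|v_\p(\alpha)|\log N\p,\qquad
h_\infty(\alpha)=\frac1d\sum_{\sigma}\log\max\{1,|\sigma\alpha|\}.
\]
We also use the truncation
\[
r(\alpha)=\frac1d\sum_{v_\p(\alpha)<0}\log N\p\le h_0(\alpha).
\]
Passing to a fixed finite extension of $K$ preserves $h_0$ and $h_\infty$, and changes $r$ by $O(1)$. We refer to \cite[Part B]{HS} for the standard properties of heights.

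A subset of $K$ is \emph{thin} if it lies in the union of a finite set and finitely many sets
\[
\Theta_P=\{u\in K: P(u,Y)\text{ has a root in }K\},
\]
where $P\in\mathcal O_K[U,Y]$ is absolutely irreducible and is monic of degree at least $2$ in $Y$. Thin sets are preserved by $\mathrm{PGL}_2(K)$ and remain thin in finite extensions of $K$. The intersection of a thin subset of $K$ with $\Q$ is thin in $\Q$ \cite[\S3.2]{Se}.

\begin{lemma}\label{special}
Let $\E$ be an elliptic curve over $K(t)$. Then $\E_{t_0}(K)_{\tors}\cong\E(K(t))_{\tors}$ for all $t_0\in K$ outside a thin set.
\end{lemma}

\begin{proof}
By Merel's theorem \cite{Me}, a single integer $M$ kills the torsion subgroup of every elliptic curve over $K$. By specialization, it also kills $\E(K(t))_{\tors}$. Outside a thin set, the decomposition group at $t_0$ in the extension $K(t)(\E[M])/K(t)$ is the whole Galois group \cite[\S3.3]{Se}. The two groups then have the same invariants in $\E[M]$.
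\end{proof}

Let $\X/K$ be a smooth projective curve. We call an elliptic curve $\E$ over $K(\X)$ a \emph{family} if $j_\E$ is nonconstant and each singular fiber has Kodaira type $\mathrm I_w$ or $\mathrm I_w^*$ with $w\ge1$. The point below such a fiber is a \emph{cusp of width $w$}. It is a pole of $j_\E$ of order $w$.

\begin{lemma}\label{local}
Let $E$ be the fiber of a family at a point $P\in\X(K)$ that is not a cusp. Then
\[
\frac1d\log\frac{\Delta_E}{N_E^6}\ge h_0(j_E)-6r(j_E)-O(1),\qquad
\frac1d\log\frac{H_E}{N_E^6}\ge h(j_E)-6r(j_E)-O(1).
\]
For $\p$ outside a finite set independent of $P$, the curve $E$ has bad reduction at $\p$ only if $v_\p(j_E)<0$. It has additive reduction there only if $P$ reduces to a cusp of type $\mathrm I_w^*$.
\end{lemma}

\begin{proof}
The complement of the cusps of type $\mathrm I_w^*$ is covered by finitely many affine open sets on which $\E$ has a Weierstrass equation whose $c_4$ and discriminant generate the unit ideal. After inverting finitely many primes, including those above $6$, this cover, these equations, and the morphism $j_\E$ extend to a smooth model of $\X$. At each remaining prime, either $E$ is semistable, or $P$ reduces to a cusp of type $\mathrm I_w^*$ and hence $v_\p(j_E)<0$. This proves the last two assertions.

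At a remaining prime with $v_\p(j_E)=-\nu<0$, the exponents of the minimal discriminant and the conductor are $(\nu,1)$ or $(\nu+6,2)$. In both cases $\p$ contributes $(\nu-6)\log N\p$ to $\log(\Delta_E/N_E^6)$. At each inverted prime, the conductor exponent is bounded \cite[IV.10.4]{Si} and the discriminant exponent is at least $\max\{0,-v_\p(j_E)\}$. This gives the first inequality. The second follows because $\max\{|z|,|z-1728|\}\ge\max\{1,|z|\}$.
\end{proof}

Finally, we use Weil's bound in the following form \cite{Pe}. Let $Z/\F_\ell$ be a smooth, projective, geometrically irreducible curve. Let $V\in\F_\ell(Z)$ have a simple zero over $\overline\F_\ell$, and let $\chi$ be a character of $\F_\ell^\times$. Then
\begin{equation}\label{weil}
\sum_{z\in Z(\F_\ell),\ V(z)\ne0,\infty}\chi(V(z))=\ell\cdot\mathbf 1_{\chi=1}+O(\sqrt\ell),
\end{equation}
where the constant depends only on the genus of $Z$ and the degree of $V$.

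\section{Models of Elliptic Curves}\label{sec:models}

Write $T=C_m\times C_n$ with $m\mid n$, and assume that $K$ contains a primitive $m$-th root of unity $\zeta_m$. By the Weil pairing, this is necessary for $T\hookrightarrow E(K)$. For $mn\ge5$, let $\X_T/K$ be a geometrically connected component of the modular curve that classifies embeddings $T\hookrightarrow E$, and let $\E_T$ be the universal elliptic curve \cite{KM}. The corresponding subgroup of $\mathrm{SL}_2(\Z)$ is
\[
\Gamma_T=\left\{\begin{pmatrix}1+na_1&ma_2\\ na_3&1+na_4\end{pmatrix}\in\mathrm{SL}_2(\Z): a_i\in\Z\right\}.
\]
Every $E/K$ with $T\hookrightarrow E(K)$ gives a point of $\X_T(K)$, after a change of the generator of $C_m$.

\begin{lemma}\label{modular}
Suppose that $mn\ge5$.

$(1)$ Every singular fiber of $\E_T$ has type $\mathrm I_w$. If $w_\xi$ is the width of the cusp $\xi$, then $\sum_\xi(w_\xi-6)\xi$ is linearly equivalent to six times a canonical divisor.

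$(2)$ The torsion subgroup of $\E_T$ over $\overline K(\X_T)$ is $T$. Every other torsion point generates a ramified extension of $\overline K(\X_T)$.

$(3)$ At least one cusp is $K$-rational.
\end{lemma}

\begin{proof}
The determinant condition shows that each element of $\Gamma_T$ has trace congruent to $2$ modulo $mn$. Thus $\Gamma_T$ has no elliptic element and no element of trace $-2$, and so the local monodromy at each cusp is unipotent. The map $j$ has ramification index $3$ above $0$ and $2$ above $1728$, and it is unramified above all other finite values. Hence $(dj)^6/(j^4(j-1728)^3)$ has divisor $\sum_\xi(w_\xi-6)\xi$. This proves (1).

The parabolic elements $\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$ of $\Gamma_T$ lie in inertia groups at cusps. Their common fixed subgroup in $(\Q/\Z)^2$ is $T$, which proves (2). For (3), use the Tate curve $\mathbb G_m/q^{n\Z}$ over $K((q))$, with the point $q$ and a suitable primitive $m$-th root of unity.
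\end{proof}

For the five groups with $mn\le4$, we define $\E_T$ over $K(t)$ directly. Put
\[
\begin{gathered}
\E_{C_3}:y^2+txy+y=x^3,\qquad
\E_{C_4}:y^2+xy-ty=x^3-tx^2,\\
\E_{C_2\times C_2}:y^2=x(x-1)(x-t).
\end{gathered}
\]
The discriminants are $t^3-27$, $t^4(16t+1)$, and $16t^2(t-1)^2$. The finite singular fibers are multiplicative, and the fibers at infinity have types $\mathrm I_9$, $\mathrm I_1^*$, and $\mathrm I_2^*$. These are extremal rational elliptic surfaces, with Mordell--Weil groups $C_3$, $C_4$, and $C_2\times C_2$ over $\overline K(t)$ \cite{MP}. The generators are visibly defined over $K(t)$.

Let $\E_{C_1}$ and $\E_{C_2}$ be the quadratic twists of $\E_{C_5}$ and $\E_{C_4}$ by a fixed nonsquare in $K$. Galois acts on their geometric torsion groups $C_5$ and $C_4$ through a nontrivial quadratic character. Therefore, for every $T$, the family $\E_T$ has torsion subgroup exactly $T$ over its field of definition.

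The base of $\E_T$ has genus zero precisely for the nineteen groups in Table \ref{cusps} \cite{CP}. It is then isomorphic to $\mathbb P^1_K$ by Lemma \ref{modular}(3). For Mazur's groups, the table is read off from the discriminants above and those of Kubert's models (see \cite{Ku} or \cite[Table 6]{Ba3}). For the last four groups, all cusps are defined over $\Q(\zeta_n)=\Q(\zeta_m)$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\[
\begin{array}{cccccc}\hline
T&\text{cusps over }\Q(\zeta_m)&\text{other cusps}&s&w&F\\\hline
C_2,\ C_4&4,1,1^*&&3&1&\Q\\
C_2\times C_2&2,2,2^*&&3&2&\Q\\
C_3&9,1&1,1&4&1&\Q(\sqrt{-3})\\
C_1,\ C_5&5,5&1,1&4&5&\Q(\sqrt5)\\
C_6&6,3,2,1&&4&1&\Q\\
C_2\times C_4&4,4,2,2&&4&2&\Q\\
C_7&7,7,7&1,1,1&6&7&\Q\\
C_8&8,8,4,2&1,1&6&2&\Q\\
C_2\times C_6&6,6,6,2,2,2&&6&2&\Q\\
C_9&9,9,9&3,3,1,1,1&8&9&\Q\\
C_{10}&10,10,5,5&2,2,1,1&8&5&\Q\\
C_{12}&12,12,6,2&4,4,3,3,1,1&10&2&\Q\\
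C_2\times C_8&8,8,8,8&4,4,2,2,2,2&10&8&\Q\\\hline
C_3\times C_3&3,3,3,3&&4&3&\Q\\
C_4\times C_4&4\text{ (six times)}&&6&4&\Q\\
C_3\times C_6&6,6,6,6,3,3,3,3&&8&3&\Q\\
C_5\times C_5&5\text{ (twelve times)}&&12&5&\Q\\\hline
\end{array}
\]
\caption{The widths of the $s$ cusps of $\E_T$. A star marks an additive fiber, and $w$ is the least width in the second column.}\label{cusps}
\end{table}

In each row the widths add up to $\deg j=6(s-2)$. We put $k_T=[F:\Q](s-2)$ and $c_T=24\sqrt{e/k_T}$, which agrees with the introduction.

We next choose a coordinate $u$ on the base. Regard $F$ as a subfield of $\mathbb C$.

If $F=\Q$, change the variable $t$ over $K$ so that $0,1,\infty$ are cusps, the cusp $1$ has type $\mathrm I_w$, and the starred cusp, if there is one, is $\infty$. Put $u=t$ and $U_F=\Q^\times$.

If $F$ is quadratic, the two irrational cusps are conjugate over $F$. They are the roots of $t^2+3t+9$ for $C_3$, and of $t^2-11t-1$ for $C_1$ and $C_5$. Change $t$ over $\Q$ so that $\infty$ is a cusp of width $w$, and call the irrational cusps $\alpha$ and $\alpha'$. Put $u=(t-\alpha)/(t-\alpha')$, and let $U_F$ be the group of elements of norm one in $F$. If $u\in U_F$ and $u\neq1$, then $t=(\alpha-u\alpha')/(1-u)$ equals its conjugate, so it is rational.

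In both cases $u=0,1,\infty$ are cusps, the cusp $u=1$ has width $w$, and the fiber $E_u$ above $u\in U_F$ is defined over $K$. Let $\rad(u)$ be the product of the rational primes at which $u$ is not a unit.

\begin{proposition}\label{transfer}
There is an $\eta\in(0,\frac12)$ with the following property. Let $u\in U_F$ satisfy $0<|u-1|\le\eta$ and $u\equiv1\bmod\ell^k$, where $\ell$ is a prime and $k\geq1$. Put
\[
\gamma=(k-1)\log\ell-\log\rad(u),\qquad\lambda=-\log|u-1|.
\]
Then $E=E_u$ is an elliptic curve over $K$, and, uniformly in $u$, $\ell$, and $k$,
\begin{align}
d^{-1}\log N_E&\le(s-2)h(u)+2\log\rad(u)+O(1),\label{tN}\\
d^{-1}\log(H_E/N_E^6)&\ge6\gamma-O(1),\label{tH}\\
d^{-1}\log(\Delta_E/N_E^6)&\ge6\gamma+(6-w)\lambda-O(1).\label{tD}
\end{align}
Moreover, $E(K)_{\tors}\cong T$ unless $u$ lies in a fixed thin subset of $F$.
\end{proposition}

\begin{proof}
We compute heights in a number field containing $K$, $F$, and the cusps. We have $j_E=J(u)$, where $J$ is a rational function of degree $6(s-2)$ with a pole of order $w$ at $1$. Thus
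\[
h(j_E)=6(s-2)h(u)+O(1).
\]
Every conjugate of $u$ is $u$ or $1/u$. Hence, if $\eta$ is small, $u$ is not a cusp and
\[
h_\infty(j_E)=w\lambda+O(1),\qquad h_\infty\big(1/(u-1)\big)=\lambda+O(1).
\]
The primes above $\ell$ contribute at least $(k-1)\log\ell$ to $h_0(1/(u-1))-r(1/(u-1))$. Therefore
\[
r\big(1/(u-1)\big)\le h(u)-\lambda-(k-1)\log\ell+O(1).
\]
Also $r(u)+r(1/u)\le\log\rad(u)$. For each of the other $s-3$ cusps $\xi$ we have $r(1/(u-\xi))\le h(u)+O(1)$. Outside a fixed finite set of primes, $v_\p(J(u))<0$ forces $u$ to reduce to a cusp. Adding these estimates gives
\[
r(j_E)\le(s-2)h(u)-\gamma-\lambda+O(1).
\]
Now \eqref{tH} and \eqref{tD} follow from Lemma \ref{local}. The same lemma gives $d^{-1}\log N_E\le r(j_E)+\log\rad(u)+O(1)$, and hence \eqref{tN}.

By Lemma \ref{special}, the values $t\in K$ at which the torsion subgroup is not $T$ form a thin set. Its intersection with $\Q$ is thin in $\Q$, and hence in $F$. The image of that intersection in the coordinate $u$ is also thin in $F$.
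\end{proof}

\section{Good $ABC$ Triples Outside a Thin Set}\label{sec:abc}

Let $F$ be $\Q$, $\Q(\sqrt{-3})$, or $\Q(\sqrt5)$, and put $f=[F:\Q]$. Both quadratic fields have class number one, and $2$ is inert in both. Let $\mathcal P$ be the set of odd primes that split completely in $F$.

For $p\in\mathcal P$, put $g_p=p$ if $F=\Q$. Otherwise put $g_p=\pi/\pi'$, where $\pi$ generates a prime above $p$ and $\pi'$ is its conjugate. After multiplying $\pi$ by a unit, we may assume that $|\log|g_p||\le\log p$. The $g_p$ freely generate a subgroup $G$ of $U_F$. Comparing valuations shows that $G\cap(F^\times)^a=G^a$ for all $a\ge1$. For $u=\prod g_p^{a_p}$, put $\|u\|=\sum|a_p|\log p$. By the product formula,
\begin{equation}\label{height}
h(u)=\tfrac12\|u\|+\tfrac12\big|\log|u|\big|\le\|u\|.
\end{equation}
The image of $G$ modulo $2^k$ has fewer than $2^{k+1}$ elements. Indeed, for quadratic $F$ it lies in the kernel of the surjective norm map $(\mathcal O_F/2^k)^\times\to(\Z/2^k)^\times$, and this kernel has order $3\cdot2^{k-1}$.

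As in \cite{vF,Br}, we view $G$ as a lattice. One short vector is not enough for our purpose. We need large sets in which many differences are short, and we need this property to pass to subsets. The next lemma provides them. It is a version of the averaging method of Blichfeldt and Rankin that underlies \cite{Br}.

\begin{lemma}\label{body}
As $n\to\infty$, there is a compact set $\mathcal K\subset\mathbb R^n$, of volume at least $e^{2n-o(n)}$ and of $\ell^1$-diameter at most $4n$, such that every nonempty finite set $B\subset\mathcal K$ satisfies
\[
\frac1{|B|^2}\sum_{x,x'\in B}\|x-x'\|_1\le2n.
\]
\end{lemma}

\begin{proof}
Let $Z$ be a random variable with distribution function $\Phi(x)=1/(1+e^{-x})$, and put
\[
\phi(x)=\mathbb E|x-Z|=\log(2+e^x+e^{-x}).
\]
Then $\Phi'=\Phi(1-\Phi)=e^{-\phi}$ and $\mathbb E\phi(Z)=2\int\Phi(1-\Phi)=2$. Let
\[
\mathcal K=\Big\{x\in\mathbb R^n:\sum\phi(x_i)\le2n\Big\}.
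\]
The bound on the diameter follows from $\phi(x)\ge|x|$.

Let $Z_1,\dots,Z_n$ be independent copies of $Z$. By the central limit theorem, the event $2n-n^{2/3}\le\sum\phi(Z_i)\le2n$ has probability $\frac12+o(1)$. On this event the joint density is at most $\exp(-2n+n^{2/3})$. This gives the bound on the volume.

If $W,W'$ are independent and finitely supported, with common distribution function $\Psi$, then we have the classical identity
\[
2\,\mathbb E\phi(W)-\mathbb E|W-W'|-2=2\int(\Psi-\Phi)^2\ge0.
\]
It follows from $\mathbb E\phi(W)=\int(\Psi+\Phi-2\Psi\Phi)$ and $\mathbb E|W-W'|=2\int\Psi(1-\Psi)$. Apply it to each coordinate of a uniformly random point of $B$, and add. The mean distance is at most $4n-2n$.
\end{proof}

We now show that a thin set cannot contain many of the ratios of a large set, once roots have been extracted. The division into two kinds of polynomials below is familiar from Hilbert's theorem in a fixed finitely generated group \cite{De,Za,SS}. Here the rank of the group grows, and we obtain uniformity from the idea of Gallagher's larger sieve \cite{Ga}.

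\begin{proposition}\label{hilbert}
Let $\Theta\subset F$ be thin and let $\delta>0$. There is a constant $C$ such that the following holds for all large $L$. Let $A$ be a finite subset of the group generated by the $g_p$ with $p\le L$. Suppose that $|A|\ge L^C$ and that $\|v/v'\|\le4L$ for all $v,v'\in A$. Then there are $u_0\in G$, an integer $m\ge1$, and a set $B\subset G$ such that

$(1)$ $u_0v^m\in A$ for all $v\in B$, and $|B|\ge L^{-C}|A|$;

$(2)$ at most $\delta|B|^2$ pairs $(v,v')\in B\times B$ have $v/v'\in\Theta$.
\end{proposition}

\begin{proof}
Up to a finite set, $\Theta$ is covered by $\nu\geq1$ sets $\Theta_P$. Let $b$ be a common multiple of the numbers $(\deg_YP)!$. Call $P$ \emph{special} if $P(V^b,Y)$ is reducible over $\overline F(V)$, and \emph{ordinary} otherwise.

\smallskip
\textbf{Step 1. Special polynomials.} Let $P$ be special, and let $\mathcal Y$ be the smooth projective model of $P=0$. The field $\overline F(\mathcal Y)$ is not linearly disjoint from the cyclic extension $\overline F(U^{1/b})$ of $\overline F(U)$. So it contains $U^{1/p}$ for some prime $p\mid b$. The divisor $\frac1p\operatorname{div}(U)$ is defined over $F$ and is principal over $\overline F$. By Hilbert's Theorem 90 it is principal over $F$. Thus $U=cW^p$ with $c\in F^\times$ and $W\in F(\mathcal Y)$. Up to a finite set, it follows that
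\begin{equation}\label{kummer}
\Theta_P\subset c(F^\times)^p.
\end{equation}

\smallskip
\textbf{Step 2. Ordinary polynomials.} Let $P$ be ordinary. Let $Z$ be the smooth projective curve whose function field is the splitting field of $P(V^b,Y)$ over $\overline F(V)$, and let $\mathcal G$ be the Galois group. It acts transitively on at least two roots. By Jordan's theorem, the proportion $\rho_P$ of its elements that fix a root is less than $1$. The roots of $P$ are Puiseux series in $U^{1/b}$, so $Z$ is unramified above $V=0$. In particular, $V$ has a simple zero on $Z$.

Choose a number field $F'\supset F$ over which $Z$, the action of $\mathcal G$, and the roots are defined, for every ordinary $P$. For each large prime $\ell$ that splits completely in $F'$, fix a prime of $F'$ above $\ell$. Reduction modulo $\ell$ will mean reduction at that prime. The properties of $Z$ just listed persist after reduction.

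For all but $O(1)$ values $v\in\F_\ell^\times$, there are $|\mathcal G|$ geometric points $z$ of $Z$ above $v$. Each satisfies $\operatorname{Frob}(z)=\sigma z$ for a unique $\sigma\in\mathcal G$, and this $\sigma$ fixes a root exactly when $P(v^b,Y)$ has a root in $\F_\ell$. For fixed $\sigma$, the solutions of $\operatorname{Frob}(z)=\sigma z$ are the $\F_\ell$-points of a twist of $Z$, on which $V$ is still defined over $\F_\ell$.

Let $W_\ell=(\F_\ell^\times)^b$. For $x\in W_\ell$, put $\varphi_\ell(x)=1$ if $P(x,Y)$ has a root in $\F_\ell$, and $\varphi_\ell(x)=0$ otherwise. Summing \eqref{weil} over the twists by those $\sigma$ that fix a root, and dividing by $|\mathcal G|$, gives
\[
\sum_{v\in\F_\ell^\times}\varphi_\ell(v^b)\chi(v)=\rho_P\,\ell\cdot\mathbf 1_{\chi=1}+O(\sqrt\ell).
\]
Hence the expansion $\varphi_\ell=\sum_\psi\widehat\varphi_\ell(\psi)\psi$ in characters of $W_\ell$ satisfies
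\begin{equation}\label{fourier}
\widehat\varphi_\ell(\psi)=\rho_P\cdot\mathbf 1_{\psi=1}+O(\ell^{-1/2}).
\end{equation}
Fix an integer $t\geq1$ with $\rho_P^t<\delta/(2\nu)$ for all ordinary $P$, and put $\delta_1=\delta/(2\nu b^t)$. We may assume that $\delta<1$.

\smallskip
\textbf{Step 3. Extracting roots.} Suppose that, for some prime $p\mid b$ and some $u_1\in A$, the coset $u_1G^p$ contains more than $\delta_1|A|$ elements of $A$. Then replace $A$ by $\{v\in G:u_1v^p\in A\}$, and repeat for as long as possible. All these sets involve only the $g_p$ with $p\le L$.

After $i$ replacements, the size is at least $\delta_1^i$ times the original size, and the diameter for $\|\cdot\|$ is at most $2^{-i}\cdot4L$. Put $i_0=\lceil\log_2(4L)\rceil$, choose a constant $C_1$ with $\delta_1^{i_0}\ge L^{-C_1}$ for large $L$, and let $C=C_1+2t$. Distinct elements of $G$ are at distance at least $\log3>1$, so the process stops before step $i_0$.

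We obtain $u_0$, $m$, and a set $A_1$ such that $u_0v^m$ lies in the original set $A$ for all $v\in A_1$, and
\[
|A_1|\ge L^{-C_1}|A|\ge L^{2t}.
\]
For each prime $p\mid b$, no coset of $G^p$ contains more than $\delta_1|A_1|$ elements of $A_1$.

\smallskip
\textbf{Step 4. Choosing primes.} Let $\mathcal Q$ be the set of primes in $(L^3,2L^3]$ that split completely in $F'$. Then $|\mathcal Q|\gg L^3/\log L$, and the elements of $A_1$ are units at these primes. For distinct $v,v'\in A_1$, the nonzero number $v/v'-1$ has height $O(L)$ by \eqref{height}. So $v\equiv v'$ modulo at most $O(L/\log L)$ primes of $\mathcal Q$, which is a proportion $O(L^{-2})$ of them.

Choose $\ell_1,\dots,\ell_t\in\mathcal Q$ independently and uniformly at random. For nonempty $I\subset\{1,\dots,t\}$, let $\pi_I$ be the proportion of pairs in $A_1\times A_1$ that are congruent modulo $\ell_i$ for all $i\in I$. Its expectation is at most $|A_1|^{-1}+O(L^{-2|I|})\ll L^{-2|I|}$. We can therefore fix the $\ell_i$ so that
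\begin{equation}\label{collision}
\pi_I\ll L^{-2|I|}\qquad\text{for all }I.
\end{equation}
Let $B$ be a largest fiber of the map $A_1\to\prod_i\F_{\ell_i}^\times/W_{\ell_i}$. Then $|B|\ge b^{-t}|A_1|$, so (1) holds. The bound \eqref{collision} also holds for $B$, with a larger constant.

\smallskip
\textbf{Step 5. Counting pairs.} Let $P$ be ordinary. If $v/v'\in\Theta_P$, then $\varphi_{\ell_i}(v/v')=1$ for all $i$, because $P$ is monic. Fix $v_0\in B$. The proportion of pairs in $B\times B$ with ratio in $\Theta_P$ is thus at most
\[
\frac1{|B|^2}\sum_{v,v'\in B}\prod_{i=1}^t\varphi_{\ell_i}(v/v')
=\sum_{\psi_1,\dots,\psi_t}\ \prod_{i=1}^t\widehat\varphi_{\ell_i}(\psi_i)\ \Big|\frac1{|B|}\sum_{v\in B}\prod_{i=1}^t\psi_i(v/v_0)\Big|^2.
\]
The term in which all $\psi_i$ are trivial is $\rho_P^t+o(1)$. Consider the terms for which $\{i:\psi_i\ne1\}$ is a given nonempty set $I$. By \eqref{fourier}, their coefficients are $O(L^{-3|I|/2})$. By Parseval's identity on $\prod_{i\in I}W_{\ell_i}$ and \eqref{collision}, their squared absolute values add up to $O(L^{3|I|}L^{-2|I|})$. These terms therefore contribute $O(L^{-1/2})$. So the proportion is at most $\delta/(2\nu)+o(1)$.

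Let $P$ be special. For fixed $v'$, the elements $v\in G$ with $v/v'\in c(F^\times)^p$ lie in one coset of $G^p$. At most $\delta_1|A_1|\le\delta|B|/(2\nu)$ of them belong to $B$. By \eqref{kummer}, the proportion is again at most $\delta/(2\nu)+o(1)$.

A finite set of ratios accounts for only $O(|B|)$ pairs. The total proportion is at most $\delta/2+o(1)$, which proves (2).
\end{proof}

\begin{theorem}\label{triples}
Let $\Theta\subset F$ be thin, let $0<\eta<\frac12$, and let $0\le\theta<\kappa=4\sqrt{e/f}$. As $L\to\infty$, there are at least $\exp((\kappa-\theta-o(1))\sqrt L/\log L)$ elements $u\in G\setminus\Theta$ such that
\[
h(u)\le L,\qquad0<|u-1|\le\eta,\qquad\log\rad(u)\ll\sqrt L,
\]
and
\[
(v_2(u-1)-1)\log2-\log\rad(u)\ge\theta\frac{\sqrt L}{\log L}.
\]
\end{theorem}

\begin{proof}
Fix a small $\epsilon>0$ and put $y=\sqrt{efL}$. Let $n$ be the number of primes $p\le y$ in $\mathcal P$, and let $\vartheta$ be the sum of their logarithms. The prime number theorem for arithmetic progressions and partial summation give
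\[
n\sim\frac{y}{f\log y}\sim\frac\kappa2\cdot\frac{\sqrt L}{\log L},\qquad
\vartheta=n\log y-n+o(n)\ll\sqrt L.
\]
Embed the group generated by the $g_p$ with $p\le y$ in $\mathbb R^n$ by
\[
\prod g_p^{a_p}\longmapsto\frac{n}{(1-\epsilon)L}\,(a_p\log p)_p.
\]
The image is a lattice of covolume at most $\big(n\log y/((1-\epsilon)L)\big)^n$. By averaging, some translate of the set $\mathcal K$ of Lemma \ref{body} contains the image of a set $A_0$ whose size is at least the volume of $\mathcal K$ divided by this covolume. Since $ny\log y\sim eL$, we get
\[
\log|A_0|-\vartheta\ge n\Big(3+\log\frac{(1-\epsilon)L}{ny\log y}-o(1)\Big)=n\big(2+\log(1-\epsilon)-o(1)\big).
\]
The set $A_0$ has diameter at most $4L$. On each of its nonempty subsets, the mean of $\|v/v'\|$ is at most $2(1-\epsilon)L$.

Let $k$ be the least integer such that
\[
(k-1)\log2\ge\vartheta+\theta\sqrt L/\log L+\log(4L).
\]
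Partition $A_0$ by the class of $v$ modulo $2^k$, and by the position of $\log|v|$ among $O(L)$ intervals of length $\eta/4$. The largest part $A$ satisfies
\begin{equation}\label{sizeA}
\log|A|\ge(\kappa-\theta-O(\epsilon)-o(1))\sqrt L/\log L.
\end{equation}
Next partition $G$ into a bounded number $R$ of classes, by the residue of $v$ modulo $4$ and by the position of $\arg v$ among arcs of length at most $\eta/4$.

Apply Proposition \ref{hilbert} to $A$ and $\Theta\cup\{1\}$, with $\delta=\epsilon/(4R^2)$. It gives $u_0$, $m$, and $B$. Since $|B|\ge2$ and $A$ has diameter at most $4L$, we have $m\le4L$. Let $B'$ be the largest intersection of $B$ with one of the $R$ classes. At most $\frac\epsilon4|B'|^2$ pairs $(v,v')\in B'\times B'$ have ratio $u=v/v'$ in $\Theta\cup\{1\}$.

Since $\|u\|\le\|u^m\|$, the mean of $\|u\|$ over all pairs is at most $2(1-\epsilon)L$. By Markov's inequality, at least $\frac\epsilon2|B'|^2$ pairs have $\|u\|\le(2-\epsilon)L$. Each ratio comes from at most $|B'|$ pairs. So there are at least $\frac\epsilon4|B'|\gg_\epsilon L^{-C}|A|$ distinct ratios $u\notin\Theta\cup\{1\}$ with $\|u\|\le(2-\epsilon)L$.

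Let $u$ be one of them. Its $m$-th power is a ratio of two elements of $A$. Hence $\log\rad(u)\le\vartheta$, $|\log|u||\le\eta/4$, and $u^m\equiv1\bmod2^k$. As $|\arg u|\le\eta/4$, we have $|u-1|\le\eta$, and \eqref{height} gives $h(u)\le L$ for large $L$. Finally, $u\equiv1\bmod4$ implies
\[
v_2(u-1)=v_2(u^m-1)-v_2(m)\ge k-\log_2(4L).
\]
Thus $u$ has all the required properties. The count follows from \eqref{sizeA} on letting $\epsilon\to0$.
\end{proof}

When $F=\Q$, write $u=b/c$ in lowest terms and put $a=c-b$. The last inequality of the theorem gives
\begin{equation}\label{abc}
\rad(abc)\le|a|\exp(-\theta\sqrt L/\log L).
\end{equation}
In particular, the ratios $b/c$ of good $ABC$ triples do not form a thin set. Avoiding a thin set costs nothing in comparison with \cite{Br}, since $4\sqrt e=6.594\ldots$.

\section{Many Good Elliptic Curves}\label{sec:many}

\begin{theorem}\label{genus0}
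Let $T=C_m\times C_n$ be one of the nineteen groups in Table \ref{cusps}, suppose that $\zeta_m\in K$, and let $0\le c<c_T$. As $X\to\infty$, there are at least
\[
\exp\Big(\Big(\frac{c_T-c}{6\sqrt d}-o(1)\Big)\LL(X)\Big)
\]
elliptic curves $E/K$, with distinct $j$-invariants, such that
\[
E(K)_{\tors}\cong T,\qquad N_E\le X,\qquad H_E>N_E^6\exp\big(c\sqrt d\,\LL(X)\big).
\]
If $T\ne C_7,C_9,C_2\times C_8$, then the same holds with $\Delta_E$ in place of $H_E$.
\end{theorem}

\begin{proof}
Take $\eta$ and the thin set $\Theta\subset F$ from Proposition \ref{transfer}. The constant in Theorem \ref{triples} is $\kappa=c_T\sqrt{s-2}/6$. Fix $c'\in(c,c_T)$ and apply that theorem with
\[
\theta=\frac{c'\sqrt{s-2}}6,\qquad L=\frac{\log X}{d(s-2)}-(\log X)^{2/3}.
\]
Note that $\sqrt L/\log L\sim\LL(X)/\sqrt{d(s-2)}$.

For each resulting $u$, the curve $E=E_u$ has torsion subgroup $T$. By \eqref{tN},
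\[
\log N_E\le d(s-2)L+O(\sqrt L)\le\log X
\]
for large $X$. By \eqref{tH} with $\ell=2$,
\[
\log\frac{H_E}{N_E^6}\ge6d\theta\frac{\sqrt L}{\log L}-O(1)=(c'+o(1))\sqrt d\,\LL(X).
\]
Except for the three listed groups we have $w\le6$, and then \eqref{tD} gives the same bound for $\Delta_E$.

Each $j$-invariant arises from at most $6(s-2)$ values of $u$, and
\[
(\kappa-\theta)\frac{\sqrt L}{\log L}\sim\frac{c_T-c'}{6\sqrt d}\,\LL(X).
\]
Letting $c'\to c$ completes the proof.
\end{proof}

Taking $K=\Q$ gives the count in Theorem \ref{A}. Its second assertion follows because $\LL$ is eventually increasing and only finitely many curves have a given conductor.

\begin{proof}[Proof of Theorem \ref{C}]
The hypothesis implies that $T\cong C_m\times C_n$ with $m\mid n$ and $\zeta_m\in K$. If $T$ is in Table \ref{cusps}, Theorem \ref{genus0} gives a stronger conclusion. Otherwise $mn\ge5$, the curve $\X_T$ has positive genus, and $\X_T(K)$ is infinite. By Faltings' theorem the genus is one. Choose a $K$-rational cusp $O$ as origin. Then $\X_T$ is an elliptic curve of positive rank over $K$. As in \cite{BY}, we now use points on a curve of genus one in place of $ABC$ triples.

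By Merel's theorem, choose $M$ that kills the torsion of all elliptic curves over $K$. Suppose that the fiber at $P\in\X_T(K)$ has a rational torsion point outside $T$. Then $P$ lifts to a $K$-point on one of the finitely many geometric components of $\E_T[M]$ other than the sections in $T$. By Lemma \ref{modular}(2), the smooth completion of such a component is a ramified cover of $\X_T$, so it has genus at least two. By Faltings' theorem, all but finitely many $P\in\X_T(K)$ therefore give torsion subgroup exactly $T$.

Over a field containing all the cusps, let $h_\xi$ be an absolute height attached to the cusp $\xi$. Write it as a sum of nonnegative local heights. At all but finitely many primes, we take these to be given by intersection multiplicities on a smooth model. The canonical class is trivial, so Lemma \ref{modular}(1) gives
\[
h(j(P))=6\sum_\xi h_\xi(P)+O(1).
\]
Apart from finitely many primes, each prime counted in $r(j(P))$ is one where $P$ meets a cusp. Hence
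\[
r(j(P))\le\sum_\xi h_\xi(P)-\beta(P)+O(1),
\]
where $\beta(P)$ is the contribution to $h_O(P)$ from the primes above $2$.

Choose $P_0\in\X_T(K)$ of infinite order. After replacing it by a multiple, we may assume that at every prime above $2$ it lies in a neighborhood of $O$ on which the formal logarithm is an isometry. For $P=2^kP_0$, we then have $\beta(P)=k\log2+O(1)$. By Lemma \ref{local}, the fiber $E$ at $P$ satisfies
\[
H_E/N_E^6\gg2^{6dk},\qquad\log N_E\ll h(j(P))+1\ll4^k.
\]
Thus $H_E\gg N_E^6(\log N_E)^{3d}$, and $E$ is good for large $k$. The map $j$ has finite fibers, so infinitely many $j$-invariants occur.
\end{proof}

The curves in Theorem \ref{A} are not asserted to be semistable. In Masser's setting of full $2$-torsion, however, semistability comes at no cost. Take $a,b,c$ as in \eqref{abc}, with signs chosen so that $c\equiv1\bmod4$. For large $L$ we have $16\mid a$. The Frey curve $y^2=x(x-b)(x-c)$ is then semistable, with $\Delta_E=2^{-8}(abc)^2\gg a^6$ and $N_E\le\rad(abc)\le e^L$ \cite{Oe}. By \eqref{abc}, Masser's theorem holds with $24\sqrt e$ in place of $24$.

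\section{Large Discriminants for $C_7$, $C_9$, and $C_2\times C_8$}\label{sec:three}

For these groups every rational cusp has width greater than $6$. Inequality \eqref{tD} is then useful only if $u$ is not too close to $1$. We ensure this by choosing generators whose logarithms satisfy a strong linear independence measure. The proof uses classical Pad\'e approximations to logarithms (compare \cite{RT}).

\begin{lemma}\label{pade}
Let $m$ be a large integer and let $M=m^{20m}$. If $a_1,\dots,a_m$ are integers, not all zero, with $|a_i|\le M^4$, then
\[
\Lambda=\sum_{i=1}^ma_i\log\frac{M+i}{M+i-1}
\]
satisfies $|\Lambda|\ge M^{-5m-5}$.
\end{lemma}

\begin{proof}
Let $\mu(x)=a_i$ on $(i-1,i)$, so that $\Lambda=\int_0^m\mu(x)(M+x)^{-1}\,dx$. Choose a sign and a set $S\subset\{1,\dots,m-1\}$ so that
\[
Q(x)=\pm\prod_{i\in S}(x-i)\prod_{i=0}^m(x-i)^4
\]
satisfies $Q\mu\ge0$ on $[0,m]$. Then $\deg Q\le5m+3$. The polynomial $P=Q^{(4)}/4!$ has integer coefficients, and the product rule gives $|P(-M)|\ll m^4M^{5m-1}$.

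Integrating by parts four times on each unit interval, we find
\[
I:=\int_0^m\frac{Q(x)\mu(x)}{(M+x)^5}\,dx=\int_0^m\frac{P(x)\mu(x)}{M+x}\,dx=P(-M)\Lambda+R,
\]
where
\[
R=\int_0^m\frac{P(x)-P(-M)}{x+M}\,\mu(x)\,dx\in\frac1{(5m)!}\Z.
\]
On the middle half of each unit interval we have $|Q|\ge4^{-10}$. Therefore
\[
M^{-5}\ll I\le\frac{m^{5m+4}}M<\frac1{2\,(5m)!}.
\]
Either $R=0$ or $|R|>2I$. In both cases $|P(-M)\Lambda|\ge I$. Hence $|\Lambda|\gg m^{-4}M^{-5m-4}$ with an absolute constant, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A}, we may assume that $T$ is $C_7$, $C_9$, or $C_2\times C_8$. Then $F=\Q$ and $w\le9$. These groups are maximal in Mazur's list \cite{Maz}, so every smooth rational fiber of $\E_T$ has torsion subgroup $T$.

Let $m$ be large and $M=m^{20m}$. The product $M(M+1)\cdots(M+m)$ is at most $M^{m+2}$, which is less than the product of the primes up to $M$. So some prime $\ell\le M$ does not divide it. Choose $k$ with $M^{4m-6}<\ell^k\le M^{4m-5}$, and consider the products
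\[
\prod_{i=1}^m\Big(\frac{M+i}{M+i-1}\Big)^{a_i},\qquad0\le a_i\le M^4.
\]
There are more than $M^{4m}$ exponent vectors. The logarithms of the products lie in $[0,mM^3]$, which is covered by at most $M^4$ intervals of length $\eta/2$. Hence two distinct vectors give products that are congruent modulo $\ell^k$ and have logarithms in the same interval.

Let $u$ be the ratio of these two products. Then $u\equiv1\bmod\ell^k$ and $|u-1|\le\eta$. By Lemma \ref{pade}, $u\ne1$. In the notation of Proposition \ref{transfer}, we have
\[
\gamma\ge(4m-7)\log M-(m+2)\log M,\qquad\lambda\le(5m+5)\log M+O(1).
\]
For $E=E_u$, inequality \eqref{tD} now gives
\[
\log(\Delta_E/N_E^6)\ge6\gamma-3\lambda-O(1)\ge(3m-69)\log M-O(1)\gg m^2\log m.
\]
In particular, we obtain infinitely many curves, and $N_E\to\infty$ with $m$. By \eqref{tN}, $\log N_E\ll mM^4\log M$, and so $\log\log N_E\ll m\log m$. It follows that $(\log\log N_E)^2/\log\log\log N_E\ll m^2\log m$, which completes the proof.
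\end{proof}

We do not know whether the discriminant statement of Theorem \ref{A} holds for these three groups.

\end{document}
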